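# The critical window for the detection of a sparse submatrix in a high-dimensional Gaussian matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a large matrix, or an array of any fixed order, of independent Gaussian variables with unit variance. We test whether all the means vanish or whether they are at least $a$ on an unknown sparse submatrix. The detection boundary is known to first order. Describing the minimax risk across this boundary was recently posed as an open problem by Goswami and Mukherjee.

We determine the minimax risk up to $o(1)$, uniformly in $a$, under the balance conditions of Butucea and Ingster. These conditions hold for every sparse square problem. The optimal type II error is a product of two Gaussian probabilities, one from a linear test and one from a smoothed scan test. The scan transition is centred at the root of an explicit equation. For a $k\times k$ submatrix of an $N\times N$ matrix, this centre agrees with the union bound prediction, at the scale of the window, if and only if $k=o(N^{1/5}\log^{8/5}N)$.

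The lower bound uses a truncated likelihood ratio, with a truncating event whose probability need not tend to one.

## 1. Introduction

In genomics and in network analysis one often asks whether a data matrix is unusually large on some set of rows and columns. The signal strength at which such a set becomes detectable is known up to a factor $1+o(1)$. We look inside this factor and compute the errors of the best test.

Fix $d\ge2$; matrices correspond to $d=2$. We observe
$$Y_i=\mu_i+\eta_i,\qquad i\in\{1,\dots,M_1\}\times\dots\times\{1,\dots,M_d\},\tag{1.1}$$
where the $\eta_i$ are independent standard Gaussian variables. Let $\mathcal C$ be the family of boxes $C=A_1\times\dots\times A_d$ with $A_r\subset\{1,\dots,M_r\}$ and $|A_r|=m_r\ge1$. We write $Y_C=\sum_{i\in C}Y_i$, and define $\eta_C$ similarly. The hypotheses are
$$H_0:\ \mu=0,\qquad H_1(a):\ \text{for some }C\in\mathcal C,\ \ \mu_i\ge a\text{ on }C\text{ and }\mu_i=0\text{ off }C.$$

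Let $\mathbb P_0$ be the null distribution and $\mathbb P_{a,C}$ the distribution with mean $a\mathbf 1_C$. For a test $\psi$, let $\omega(\psi)=\mathbb E_0\psi$, and let $\beta(\psi,a)$ be its maximal type II error over $H_1(a)$. The minimax errors are
$$\gamma(a)=\inf_\psi\{\omega(\psi)+\beta(\psi,a)\},\qquad\beta_\alpha(a)=\inf_{\psi:\,\omega(\psi)\le\alpha}\beta(\psi,a).$$
Our aim is to find both up to $o(1)$, for every sequence $a>0$.

Put
$$p_r=\frac{m_r}{M_r},\quad\ell_r=\log\frac1{p_r},\quad V=\prod_rm_r,\quad\rho^2=\prod_rp_r,\quad\mathcal H=\log|\mathcal C|,\quad a_0=\sqrt{\frac{2\mathcal H}V}.$$
Limits are taken along sequences of problems such that, for a fixed $\kappa\in(0,1]$ and all $r,r'$,
$$p_r\to0,\qquad m_r\ell_r\ge\kappa\,m_{r'}\ell_{r'},\qquad\ell_r\prod_{r''\ne r}p_{r''}\to0.\tag{1.2}$$

**Remark 1.1.** If all $M_r$ equal $N$ and all $m_r$ equal $k$, then (1.2) only says that $k=o(N)$. It also holds when the $m_r$ are comparable and each $M_r$ is a fixed power of $m_r$ with exponent greater than one. Strongly unbalanced shapes, for which (1.2) fails, are not treated here.

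Since $\sum m_r\ell_r\le\mathcal H\le\sum m_r(\ell_r+1)$, we eventually have, with $K_0=2d/\kappa$,
$$\mathcal H\sim\sum_rm_r\ell_r\to\infty,\qquad\sum_rm_r=o(\mathcal H),\qquad(1+\kappa)m_r\ell_r\le\mathcal H\le K_0m_r\ell_r.\tag{1.3}$$
The letter $K$ denotes constants depending only on $d$ and $\kappa$, and $\Phi$ is the standard Gaussian distribution function.

Section 2 reviews earlier work. Section 3 locates the window and gives the upper bound. Section 4 gives the matching lower bound and its consequences. The proofs are in Section 5 and the Appendix.

## 2. Sparse submatrix detection and truncated likelihoods

For $d=2$, Butucea and Ingster [3] proved that $\gamma\to0$ if $a\rho\sqrt V\to\infty$ or $\liminf a/a_0>1$. They also proved that $\gamma\to1$ if $a\rho\sqrt V\to0$ and $\limsup a/a_0<1$. Their lower bound assumes $m_1\ell_1\asymp m_2\ell_2$, $\log\ell_1=o(\ell_2)$ and $\log\ell_2=o(\ell_1)$, which imply our conditions. Butucea and Gayraud [2] obtained the corresponding boundary when each active entry is a smooth signal observed indirectly.

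Knight and Chhor [9] found the separation rate, up to constants, for all shapes. Goswami and Mukherjee [4] study sharp asymptotics of the minimax risk for matrices and tensors. In their Section 3.3 they single out as open a complete theory of the critical window, that is, of the signal strengths for which the limiting risk lies strictly between 0 and 1. This is the problem solved here.

Gaussian profiles are classical for a dense shift and for a large family of orthogonal alternatives; see [8]. A critical window for a planted star in a random graph was found by Narang, Perkins and Wee [12]. The difficulty with a growing submatrix is that many slightly different boxes explain the data almost as well as the true one. Their total weight can move the window by much more than its width.

Our starting point is the lower bound method of [2, 3]. The second moment of the likelihood ratio is inflated by rare events. One removes them by controlling the sums over all sub-submatrices at once, and then splits the second moment according to the overlap of two boxes. We use this control for intermediate overlaps. For overlaps close to one, we truncate the total likelihood of the neighbouring boxes. The probability that this truncation keeps becomes a factor of the limiting error.

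This requires the logarithm of that total likelihood with error $o(\sqrt{\mathcal H})$. The resulting expression is the replica-symmetric potential of low-rank estimation [10, 11], studied at leading order for sparse signals in [1]. To reach the required accuracy, we apply Guerra's interpolation [5] to the neighbouring boxes only. We control its remainder by adapting Latała's argument [13, Section 1.4].

## 3. Test procedures and their asymptotic errors

We use the statistics
$$T=\frac{\sum_iY_i}{\sqrt{M_1\cdots M_d}},\qquad L_a=e^{-\mathcal H}\sum_{C\in\mathcal C}\Lambda_{a,C},\qquad\text{where }\Lambda_{a,C}=\exp\Big(aY_C-\frac{a^2V}2\Big).$$
The statistic $\log L_a$ is a smoothed version of the scan $\max_CY_C$. The value of $a$ at which we use it comes from a fixed-point problem.

Let $\xi$ be Bernoulli$(p)$ and let $y=\sqrt s\,\xi+g$, with $g$ an independent standard Gaussian variable. Set $\pi=\mathbb P(\xi=1\mid y)$. Let $h_p(s)$ be the conditional entropy of $\xi$ given $y$, and let $e_p(s)=p^{-1}\mathbb E[\pi(1-\pi)]$. If $f$ is the density of $\mathcal N(\log\frac{1-p}p-\frac s2,\,s)$, then
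$$h_p(s)=p\int\big[\log(1+e^w)+e^w\log(1+e^{-w})\big]f(w)\,dw,\qquad e_p(s)=\int\frac{e^w}{1+e^w}f(w)\,dw.\tag{3.1}$$
Indeed, $f$ is the density of $\log\frac{1-\pi}\pi$ given $\xi=1$.

Consider the system
$$u_r=e_{p_r}(s_r),\qquad s_r=\frac{a^2V}{m_r}\prod_{r'\ne r}(1-u_{r'}),\qquad r=1,\dots,d.\tag{3.2}$$
Heuristically, $u_r$ is the fraction of misidentified indices in direction $r$, and $s_r$ is the resulting signal-to-noise ratio of one slice. We take the smallest solution, obtained by iterating (3.2) from $u=0$, and define
$$\Psi(a)=\frac{a^2V}2\prod_r(1-u_r)+\sum_r\Big(M_rh_{p_r}(s_r)+\frac{m_ru_rs_r}2\Big)-\mathcal H.\tag{3.3}$$

**Proposition 3.1.** *Assume (1.2). There are $\epsilon_0\in(0,1/4]$ and $c>0$, depending only on $d$ and $\kappa$, such that eventually, for all $a$ in $I=[(1-\epsilon_0)a_0,(1+\epsilon_0)a_0]$,*
$$s_r\ge(2+\kappa)\ell_r,\qquad u_r\le p_r^c,\qquad\Psi'(a)=aV\prod_r(1-u_r).$$
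*The function $\Psi$ has a unique zero $a_*$ in $I$, and $a_*\sim a_0$.*

The proof is in the Appendix. The two parameters that govern the problem are
$$\theta=a\rho\sqrt V,\qquad\zeta=(a-a_*)\sqrt V.$$
For $t\in\mathbb R$, define a test that does not depend on $a$:
$$\psi_t=\max\big(\mathbf 1\{T>t\},\ \mathbf 1\{L_{a_*}>\mathcal H\}\big).$$

**Theorem 3.1.** *Assume (1.2). Then $\omega(\psi_t)\le\Phi(-t)+1/\mathcal H$ and, uniformly in $a>0$ and $t\in\mathbb R$,*
$$\beta(\psi_t,a)\le\Phi(t-\theta)\,\Phi(-\zeta)+o(1).$$

Like the scan statistic, $L_{a_*}$ involves all the boxes. We make no claim about efficient computation.

## 4. Optimality and the critical window

No test improves on the bound of Theorem 3.1.

**Theorem 4.1.** *Assume (1.2) and that $\theta$ is bounded. Uniformly over all tests $\psi$, writing $\omega(\psi)=\Phi(-t)$ with $t\in[-\infty,\infty]$,*
$$\beta(\psi,a)\ge\Phi(t-\theta)\,\Phi(-\zeta)-o(1).$$

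### 4.1. The minimax errors

**Corollary 4.1.** *Assume (1.2). Fix $\alpha\in(0,1)$ and let $\Phi(-t_\alpha)=\alpha$. Uniformly in $a>0$,*
$$\beta_\alpha(a)=\Phi(t_\alpha-\theta)\,\Phi(-\zeta)+o(1),\tag{4.1}$$
$$\gamma(a)=\inf_{t\in\mathbb R}\big\{\Phi(-t)+\Phi(t-\theta)\,\Phi(-\zeta)\big\}+o(1).\tag{4.2}$$

To see this, take any sequence $a$ and pass to a subsequence. If $\theta$ is bounded, combine the two theorems, choosing $\Phi(-t)=\alpha-1/\mathcal H$ for the upper bound in (4.1). If $\theta\to\infty$, both sides of each formula tend to zero by Theorem 3.1.

The infimum in (4.2) is attained at $t=\theta/2-\theta^{-1}\log\Phi(-\zeta)$. It lies between the product and the minimum of $2\Phi(-\theta/2)$ and $\Phi(-\zeta)$. Therefore
$$\gamma\to0\iff\max(\theta,\zeta)\to+\infty,\qquad\gamma\to1\iff\theta\to0\ \text{ and }\ \zeta\to-\infty.$$

### 4.2. Square matrices

Let $d=2$, $M_1=M_2=N$ and $m_1=m_2=k=o(N)$. Put $\ell=\log(N/k)$. At $a=a_*$ we have $\theta^2\sim4k^3\ell/N^2$, so there are three regimes.

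- If $k^3\ell/N^2\to0$, then $\gamma(a)=\Phi(-k(a-a_*))+o(1)$.
- If $k^3\ell/N^2\to\infty$, then $\gamma(a)=2\Phi(-ak^2/(2N))+o(1)$.
- If $k^3\ell/N^2\asymp1$, the risk follows the second curve below $a_*$. It then falls to zero according to (4.2), in a window of width $1/k$.

The next result compares $a_*$ with the union bound value $a_0$.

**Proposition 4.1.** *Let $\sigma=k^{-1}\log\binom Nk-\ell$. This number lies in $[0,1]$ and tends to 1 if $k\to\infty$. Then*
$$k(a_0-a_*)\sim\frac{8\sqrt\pi}3\,e^{-3\sigma/8}\,\frac{\sqrt k}\ell\Big(\frac kN\Big)^{1/8}.$$
*In particular, $k(a_0-a_*)\to0$ if and only if $k=o(N^{1/5}\log^{8/5}N)$.*

In this range, the usual scan test $\mathbf 1\{\max_CY_C>\sqrt{2\mathcal HV}\}$ can replace the smoothed one. Its type I error is at most $e^{\mathcal H}\Phi(-\sqrt{2\mathcal H})=o(1)$, and it accepts only if $\eta_C/k\le-k(a-a_0)$. For $k\gg N^{1/5}\log^{8/5}N$, the point $a_*$ lies below $a_0$ by a diverging number of window widths.

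The proposition also gives the risk exactly on the first-order boundary $a=2\sqrt{\ell/k}$ of [3]. There $\zeta=-(\sigma+o(1))\sqrt{k/\ell}$, so in the first regime
$$\gamma=\Phi\big(\sqrt{k/\ell}\big)+o(1).$$

## 5. Proofs

For two boxes, define their overlap $x=x(C,C')$ by $x_r=|A_r\cap A_r'|/m_r$. With $\Pi(x)=\prod_rx_r$, we have $|C\cap C'|=V\Pi(x)$.

Fix $\delta>0$, small enough in terms of $d$ and $\kappa$. Call $C'$ *near* $C$ if $\min_rx_r\ge1-\delta$, *far* from $C$ if $\max_rx_r\le\delta$, and *intermediate* otherwise. Splitting the sum that defines $L_a$ accordingly gives
$$L_a=L^{\rm near}_{a,C}+L^{\rm int}_{a,C}+L^{\rm far}_{a,C}.$$
Put $G_C=(Y_C-aV)/\sqrt V$. Under $\mathbb P_{a,C}$, the variables $G_C$ and $T-\theta$ are standard Gaussian with correlation $\rho$.

We begin with the expansion that locates the window. It is proved in the Appendix.

**Lemma 5.1.** *For any sequence $a\in I$, under $\mathbb P_{a,C}$,*
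$$\log L^{\rm near}_{a,C}=\Psi(a)+a\sqrt V\,G_C+o_P(\sqrt{\mathcal H}).$$

We also use the following bound for a standard Gaussian pair with correlation $\varrho\ge0$:
$$\mathbb P(G\le z,\,G'\le z')\le\Phi(z)\Phi(z')+\varrho.\tag{5.1}$$
It holds because the derivative of the left side in $\varrho$ is the joint density at $(z,z')$, which is at most $(2\pi)^{-1}(1-\varrho^2)^{-1/2}$.

### 5.1. Proof of Theorem 3.1

**Type I error.** Since $\mathbb E_0L_{a_*}=1$, the bound follows from Markov's inequality.

**Type II error.** The test is nondecreasing in every entry, so it suffices to work under $\mathbb P_{a,C}$. The array $Y^*=Y-(a-a_*)\mathbf 1_C$ has law $\mathbb P_{a_*,C}$. For $C'$ near $C$,
$$Y_{C'}=Y^*_{C'}+\zeta\sqrt V\,\Pi(x),\qquad1-d\delta\le\Pi(x)\le1.$$
Apply Lemma 5.1 to $Y^*$ and use $\Psi(a_*)=0$. This gives
$$\log L_{a_*}\ge a_*\sqrt V\,\big(G_C+\zeta-d\delta|\zeta|+o_P(1)\big),$$
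where the $o_P(1)$ term does not depend on $a$ or $t$. Since $\log\mathcal H=o(a_*\sqrt V)$, inequality (5.1) yields
$$\mathbb P_{a,C}(\psi_t=0)\le\Phi(t-\theta)\,\Phi(-\zeta+d\delta|\zeta|)+\rho+o(1).$$
As $\delta\to0$, $\Phi(-\zeta+d\delta|\zeta|)$ tends to $\Phi(-\zeta)$ uniformly in $\zeta$. This proves the theorem. $\square$

### 5.2. Proof of Theorem 4.1

The remaining overlaps are handled by the next lemma, also proved in the Appendix.

**Lemma 5.2.** *Suppose that $a\le(1+o(1))a_0$.*

1. *Under $\mathbb P_{a,C}$, $L^{\rm int}_{a,C}\to0$ in probability. If $a\le(1-\epsilon_0)a_0$, the same holds for $L^{\rm near}_{a,C}$.*
2. *If $\theta$ is bounded and $C'$ is uniform in $\mathcal C$, then*
$$\mathbb E\big[e^{a^2V\Pi(x)}\mathbf 1\{\max_rx_r\le\delta\}\big]\le e^{\theta^2}+o(1).$$

Passing to a subsequence, assume that $\zeta\to\zeta_\infty\in[-\infty,\infty]$. If $\zeta_\infty=+\infty$ there is nothing to prove. Otherwise $a\le(1+o(1))a_0$. Fix a real number $z<-\zeta_\infty$.

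**The truncation.** We claim that
$$(L^{\rm near}_{a,C}+L^{\rm int}_{a,C})\,\mathbf 1\{G_C\le z\}\to0\quad\text{in }\mathbb P_{a,C}\text{-probability}.$$
When $a<(1-\epsilon_0)a_0$, this follows from Lemma 5.2. When $a\in I$, Proposition 3.1 gives
$$\frac{\Psi(a)}{a\sqrt V}=(1+o(1))\,\frac{a+a_*}{2a}\,\zeta\longrightarrow\zeta_\infty,$$
and the claim follows from Lemmas 5.1 and 5.2.

We can therefore choose $\varepsilon\to0$ so that the events
$$\Gamma_C=\{G_C\le z\}\cap\{L^{\rm near}_{a,C}+L^{\rm int}_{a,C}\le\varepsilon\}$$
satisfy $\mathbb P_{a,C}(\{G_C\le z\}\setminus\Gamma_C)\to0$. By symmetry, this probability does not depend on $C$. Define
$$\tilde L=e^{-\mathcal H}\sum_C\Lambda_{a,C}\mathbf 1_{\Gamma_C},\qquad L^{\rm lin}=e^{\theta T-\theta^2/2}.$$

**The second moment.** Expand $\mathbb E_0\tilde L^2$ as a sum over pairs $(C,C')$. The pairs that are not far contribute at most
$$\mathbb E_{a,C}\big[(L^{\rm near}_{a,C}+L^{\rm int}_{a,C})\mathbf 1_{\Gamma_C}\big]\le\varepsilon.$$
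For a far pair, a change of measure gives
$$\mathbb E_0\big[\Lambda_{a,C}\Lambda_{a,C'}\mathbf 1_{\Gamma_C\cap\Gamma_{C'}}\big]\le e^{a^2V\Pi(x)}\,\mathbb P'(G_C\le z,\ G_{C'}\le z),$$
where $Y$ has mean $a\mathbf 1_C+a\mathbf 1_{C'}$ under $\mathbb P'$. Under this law, $G_C$ and $G_{C'}$ have nonnegative means, unit variances and correlation $\Pi(x)\le\delta$. By (5.1) and Lemma 5.2,
$$\mathbb E_0\tilde L^2\le(\Phi(z)^2+\delta)\,e^{\theta^2}+o(1).$$

Next, $\mathbb E_0(L^{\rm lin})^2=e^{\theta^2}$ and
$$\mathbb E_0[\tilde LL^{\rm lin}]=\mathbb E_{a,C}[L^{\rm lin}\mathbf 1_{\Gamma_C}]=e^{\theta^2}\Phi(z-\theta\rho)+o(1).$$
Here we replaced $\Gamma_C$ by $\{G_C\le z\}$ using the Cauchy–Schwarz inequality and $\mathbb E_{a,C}(L^{\rm lin})^2=e^{3\theta^2}$. Since $\rho\to0$, these estimates give
$$\mathbb E_0\big(\tilde L-\Phi(z)L^{\rm lin}\big)^2\le\delta e^{\theta^2}+o(1).\tag{5.2}$$

**Conclusion.** For any test $\psi$, averaging over $C$ and using $L_a\ge\tilde L$ and (5.2),
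$$\beta(\psi,a)\ge\mathbb E_0[(1-\psi)L_a]\ge\Phi(z)\,\mathbb E_0[(1-\psi)L^{\rm lin}]-\sqrt\delta\,e^{\theta^2/2}-o(1).$$
By the Neyman–Pearson lemma, the last expectation is at least $\Phi(t-\theta)$. Let $\delta\to0$ and $z\uparrow-\zeta_\infty$. $\square$

## 6. Appendix

### 6.1. Auxiliary results in one direction

Write $\ell=\log(1/p)$. We use the identities
$$h_p'(s)=-\frac p2\,e_p(s),\qquad e_p'(s)=-\frac1p\,\mathbb E[\pi^2(1-\pi)^2],\tag{6.1}$$
from [6] and [7] respectively. In particular $-e_p\le e_p'\le0$.

For $0<b<1$,
$$e_p(s)\le p^{-1}\mathbb E[\pi^{1-b}(1-\pi)^b]\le\exp\big(b\ell-b(1-b)s/2\big).$$
Take $b=\kappa/6$ and $c=\kappa^2/24$. Integrating the first identity of (6.1) from $s$ to $\infty$, we obtain
$$e_p(s)\le p^c\quad\text{and}\quad h_p(s)\le Kp^{1+c}\qquad\text{for }s\ge(2+\kappa)\ell.\tag{6.2}$$

Now let $m=pM$ be a positive integer, and let $A^0\subset\{1,\dots,M\}$ have $m$ elements. With $g_i$ independent standard Gaussian variables, put
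$$y_i=\sqrt s\,\mathbf 1\{i\in A^0\}+g_i,\qquad w(A)=\exp\Big(\sqrt s\sum_{i\in A}y_i\Big).$$
Let $\mathcal N$ be the family of $m$-sets $A$ with $|A\setminus A^0|\le\delta m$. Let $\langle\cdot\rangle$ denote the average over independent $A^1,A^2\in\mathcal N$, drawn with probabilities proportional to $w$. Put $W_{ij}=|A^i\setminus A^j|$ and $\overline W=m\,e_p(s)$.

**Lemma 6.1.** *Fix $B\ge1$ and $0<\delta\le c/(256B)$. For $p$ small enough and all $s\ge(2+\kappa)\ell$,*
$$\mathbb E\Big\langle\exp\Big(\frac{B\ell}m(W_{ij}-\overline W)^2\Big)\Big\rangle\le K\sqrt m\quad\text{for }ij\in\{10,12\},\tag{6.3}$$
$$\Big|\,\mathbb E\log\sum_{A\in\mathcal N}\frac{w(A)}{w(A^0)}-Mh_p(s)\Big|\le K\log(2m).\tag{6.4}$$

*Proof.* We use two Bayesian models. Under $\mathbb Q$, the set $A^0$ contains each index independently with probability $p$. Under $\mathbb Q'$, it is a uniform $m$-set. In each model, $A^1$ and $A^2$ are independent samples from the unrestricted posterior. Thus $A^0,A^1,A^2$ are i.i.d. given $y$.

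The $\mathbb Q'$-posterior is proportional to $w$ on $m$-sets. It equals the $\mathbb Q$-posterior conditioned on having size $m$. By symmetry, we may compute the expectations in the lemma with $A^0$ uniform.

*Step 1: tails of the overlap.* Under $\mathbb Q$, the variable $W=W_{01}$ is binomial with mean $\overline W\le mp^c$. Bennett's inequality and the bound $(1+t)\log(1+t)-t\ge\frac t2\log(1+t)$ give
$$\mathbb Q(|W-\overline W|\ge z)\le2\exp\Big(-\frac z2\log\Big(1+\frac z{mp^c}\Big)\Big).$$
For $0\le z\le2\delta m$ and small $p$, concavity shows that the logarithm is at least
$$\frac z{2\delta m}\log(1+2\delta p^{-c})\ge\frac{c\ell z}{4\delta m}.$$

Let $\nu(y)=\mathbb Q(|A^0|=m\mid y)$ and $\nu_0=\mathbb Q(|A^0|=m)$. Stirling's formula gives $\nu_0\ge(8m)^{-1/2}$. The law of $(y,A^0,A^1)$ under $\mathbb Q'$ has density
$$\frac{\mathbf 1\{|A^0|=|A^1|=m\}}{\nu_0\,\nu(y)}$$
with respect to its law under $\mathbb Q$. The second moment of this density is $\nu_0^{-2}\le8m$. By the Cauchy–Schwarz inequality,
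$$\mathbb Q'(|W-\overline W|\ge z)\le4\sqrt m\,\exp\Big(-\frac{c\ell z^2}{16\delta m}\Big),\qquad0\le z\le2\delta m.\tag{6.5}$$
By exchangeability, the same bound holds for $W_{10}$ and $W_{12}$.

*Step 2: proof of (6.3).* Put $\chi=\mathbb Q'(A^1\in\mathcal N\mid y,A^0)$. For small $p$ we have $\overline W\le\delta m/2$. Markov's inequality and (6.5) with $z=\delta m/2$ then give
$$\mathbb Q'(\chi<1/2)\le8\sqrt m\,e^{-c\delta m\ell/64}.\tag{6.6}$$
When $A^1,A^2\in\mathcal N$, we have $|W_{ij}-\overline W|\le2\delta m$, so the exponential in (6.3) is at most $e^{4B\delta^2m\ell}$. By the choice of $\delta$, the event $\{\chi<1/2\}$ contributes at most $8\sqrt m$. Its complement contributes at most
$$4\,\mathbb E_{\mathbb Q'}\Big[e^{B\ell(W-\overline W)^2/m}\,\mathbf 1\{|W-\overline W|\le2\delta m\}\Big].$$
Integrating (6.5), in which $c/(16\delta)\ge16B$, bounds this by $K\sqrt m$.

*Step 3: proof of (6.4).* Let $\pi^0$ and $\pi'$ be the posterior probabilities of $A^0$ under $\mathbb Q$ and $\mathbb Q'$. On $\{|A^0|=m\}$ we have $\pi'=\pi^0/\nu(y)$, and hence
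$$\log\sum_{A\in\mathcal N}\frac{w(A)}{w(A^0)}=\log\frac\chi{\pi'}=\log\frac1{\pi^0}+\log\nu(y)+\log\chi.$$
We take the $\mathbb Q'$-expectation of each term.

The first term is a sum over the $M$ indices, exactly $pM$ of which are active. Its mean is therefore $Mh_p(s)$.

The second term has mean $\nu_0^{-1}\mathbb E_{\mathbb Q}[\nu\log\nu]$, which lies in $[\log\nu_0,0]$ by Jensen's inequality.

For the third term, $\chi\ge\pi'$ gives
$$0\le-\log\chi\le\log2+\mathbf 1\{\chi<1/2\}\log(1/\pi').$$
Since $\mathbb Q'\big(\pi'<e^{-t}/\binom Mm\big)\le e^{-t}$, the $L^2$ norm of $\log(1/\pi')$ is at most $Km\ell$. By (6.6) and the Cauchy–Schwarz inequality, $-\mathbb E\log\chi\le\log2+o(1)$. This proves (6.4). $\square$

### 6.2. Proof of Lemma 5.1

Denote the true box by $C^0$, and let $\mathcal N$ now be the family of boxes near it. Let $(u_r,s_r)$ be the solution of (3.2), and put $\bar x_r=1-u_r$. Note that $m_rs_r=a^2V\,\partial_r\Pi(\bar x)$, and that $a^2V\le4\mathcal H$ for $a\in I$.

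**The interpolation.** Take new independent standard Gaussian variables $g_{r,i}$. For $t\in[0,1]$, define
$$X_t(C)=a\sqrt t\,\eta_C+\sqrt{1-t}\,\sum_r\sqrt{s_r}\sum_{i\in A_r}g_{r,i}.$$
The covariance of this process is
$$R_t(C,C')=t\,a^2V\Pi(x)+(1-t)\sum_rm_rs_rx_r.$$
Put
$$U_t(C)=X_t(C)+R_t(C,C^0),\qquad Z_t=\sum_{C\in\mathcal N}e^{U_t(C)-U_t(C^0)}.$$
Since $U_1(C)=aY_C$,
$$\log L^{\rm near}_{a,C^0}=\frac{a^2V}2-\mathcal H+a\sqrt V\,G_{C^0}+\log Z_1.\tag{6.7}$$

Up to an additive constant, $\partial_tR_t$ equals
$$\Delta(x)=a^2V\big[\Pi(x)-\Pi(\bar x)-\nabla\Pi(\bar x)\cdot(x-\bar x)\big].$$
On $[0,1]^d$ the Hessian of $\Pi$ has norm at most $d$. Therefore
$$|\Delta(x)|\le D(x):=2d\,\mathcal H\,\|x-\bar x\|^2.$$

Let $\langle\cdot\rangle_t$ denote the average over independent boxes $C^1,C^2,\ldots\in\mathcal N$, drawn with probabilities proportional to $e^{U_t}$. Write $\Delta_{ij}$ and $D_{ij}$ for the values of $\Delta$ and $D$ at $x(C^i,C^j)$.

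The variance $R_t(C,C)$ does not depend on $C$. Gaussian integration by parts thus gives
$$\frac d{dt}\mathbb E\log Z_t=-\tfrac12\Delta(\mathbf 1)+\mathbb E\big\langle\Delta_{10}-\tfrac12\Delta_{12}\big\rangle_t,\tag{6.8}$$
where $\mathbf 1=(1,\dots,1)$. For a deterministic function $\phi$ of $(C^1,C^2)$, it also gives
$$\frac d{dt}\mathbb E\langle\phi\rangle_t=\mathbb E\big\langle\phi\,\big(\Delta_{12}-2\Delta_{13}-2\Delta_{23}+3\Delta_{34}+\Delta_{10}+\Delta_{20}-2\Delta_{30}\big)\big\rangle_t.\tag{6.9}$$
The additive constant cancels in both formulas.

**The remainder.** For distinct $i,j\ge1$, let $F_{ij}=D_{ij}+D_{i0}+D_{j0}$, and put $F=F_{12}$. All the $F_{ij}$ have the same law under $\mathbb E\langle\cdot\rangle_t$. Applying Hölder's inequality to each term of the exponential series,
$$\mathbb E\langle F_{ij}e^{\lambda F}\rangle_t\le\mathbb E\langle Fe^{\lambda F}\rangle_t\qquad(\lambda\ge0).$$
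Each $|\Delta|$ in (6.9) is bounded by some $F_{ij}$, and the absolute values of the coefficients sum to 12. Hence
$$\frac d{dt}\mathbb E\langle e^{\lambda F}\rangle_t\le12\,\mathbb E\langle Fe^{\lambda F}\rangle_t.$$
It follows that $\mathbb E\langle e^{(13-12t)F}\rangle_t$ is nonincreasing in $t$. Using Hölder's inequality again,
$$\mathbb E\langle e^F\rangle_t\le\mathbb E\langle e^{13F}\rangle_0\le\max_{ij\in\{10,12\}}\mathbb E\langle e^{39D_{ij}}\rangle_0.$$

At $t=0$ the $d$ directions are independent. Each is the system of Lemma 6.1, with $s=s_r$ and $\overline W=m_ru_r$. By (1.3),
$$39D(x)\le B\sum_rm_r\ell_r(x_r-\bar x_r)^2,\qquad B=78\,dK_0.$$
So (6.3) bounds the maximum above by $K\sqrt V$. By Jensen's inequality,
$$\sup_{0\le t\le1}\mathbb E\langle F\rangle_t\le K\log(2V).\tag{6.10}$$

**The mean.** Integrate (6.8), using (6.10) for the remainder and (6.4) at $t=0$:
$$\mathbb E\log Z_1=\sum_rM_rh_{p_r}(s_r)-\tfrac12\Delta(\mathbf 1)+O(\log(2V)).$$
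Since $\Delta(\mathbf 1)=a^2V(1-\Pi(\bar x))-\sum_rm_ru_rs_r$, this reads
$$\frac{a^2V}2-\mathcal H+\mathbb E\log Z_1=\Psi(a)+O(\log(2V)).\tag{6.11}$$
By (1.3), $\log(2V)\le K(\sum_rm_r)^{1/2}=o(\sqrt{\mathcal H})$.

**The variance.** The gradient of $\log Z_1$ with respect to $\eta$ is $a\langle\mathbf 1_{C^1}-\mathbf 1_{C^0}\rangle_1$. The Gaussian Poincaré inequality, (6.10) and Proposition 3.1 give
$$\operatorname{Var}\log Z_1\le2a^2V\,\mathbb E\big\langle1-\Pi(x(C^1,C^0))\big\rangle_1\le8\mathcal H\Big(\sum_ru_r+\sqrt{\mathbb E\langle D_{10}\rangle_1/\mathcal H}\Big)=o(\mathcal H).$$
Together with (6.7) and (6.11), this proves the lemma. $\square$

### 6.3. Proof of Lemma 5.2

For uniform $C'$, the variables $j_r=m_rx_r$ are independent and hypergeometric. A given set of $j$ indices lies in $A_r'$ with probability at most $p_r^j$. Therefore $\mathbb E\binom{j_r}j\le\binom{m_r}jp_r^j$, which implies
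$$\mathbb P(j_r=j)\le\binom{m_r}jp_r^j,\qquad\mathbb Ee^{\tau x_r}\le\exp\big(m_rp_r(e^{\tau/m_r}-1)\big)\le\exp\big(\tau p_re^{\tau/m_r}\big)\tag{6.12}$$
for $\tau\ge0$.

1\. Let $v^2=2\sum_rm_r+2\log\mathcal H$, so that $v^2=o(\mathcal H)$. Let $\mathcal E$ be the event that $\eta_{C''}\le v\sqrt V$ for every product set $C''\subset C$. There are at most $2^{\sum m_r}$ such sets, so $\mathbb P(\mathcal E^c)\le1/\mathcal H$. On $\mathcal E$,
$$\mathbb E_{a,C}\big[\Lambda_{a,C'}\mid\eta_i,\ i\in C\big]=e^{a\eta_{C\cap C'}+a^2V\Pi(x)/2}\le e^{a^2V\Pi(x)/2+o(\mathcal H)}.$$
Let $L^{\mathcal X}$ be the part of $L_a$ coming from a set $\mathcal X$ of overlaps. By (6.12) and (1.3),
$$\mathbb E_{a,C}[L^{\mathcal X}\mathbf 1_{\mathcal E}]\le\exp\Big(\max_{x\in\mathcal X}\Big[\frac{a^2V}2\Pi(x)-\sum_rm_r\ell_rx_r\Big]+o(\mathcal H)\Big).$$

The bracket is at most $-\sum_rm_r\ell_r(x_r-\Pi(x))+o(\mathcal H)$, and every $x_r-\Pi(x)$ is nonnegative. For an intermediate overlap,
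$$\max_rx_r-\Pi(x)\ge\max_rx_r\cdot(1-\min_rx_r)\ge\delta^2,$$
so the bracket is at most $-\delta^2\mathcal H/K_0+o(\mathcal H)$. For a near overlap and $a\le(1-\epsilon_0)a_0$, it is at most $-\epsilon_0(1-\delta)^d\mathcal H+o(\mathcal H)$. Both claims follow from Markov's inequality.

2\. Relabel the directions so that $\ell_1=\max_r\ell_r$, and fix $\epsilon\in(0,1)$.

Suppose first that $x_1>\epsilon/\ell_1$. Since $x_2\le\delta$ and $\delta$ is small,
$$a^2V\Pi(x)\le4K_0\delta\,\ell_1j_1\le\ell_1j_1/2.$$
For $j>\epsilon m_1/\ell_1$, (6.12) gives $\mathbb P(j_1=j)\le(e\ell_1p_1/\epsilon)^j$. This part of the expectation is thus at most
$$\sum_{j\ge1}\big(e\ell_1p_1^{1/2}/\epsilon\big)^j=o(1).$$

On $\{x_1\le\epsilon/\ell_1\}$, drop the other restrictions and integrate out $x_d,\dots,x_2$ in turn using (6.12). At each step the coefficient $\tau$ of $x_r$ satisfies
$$\tau/m_r\le4\mathcal Hx_1/m_r\le4K_0\epsilon.$$
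Each step therefore replaces $x_r$ by $p_re^{4K_0\epsilon}$, which is eventually at most 1. What remains is at most $\mathbb Ee^{\tau x_1}$, with
$$\tau=a^2Ve^{4dK_0\epsilon}\prod_{r\ge2}p_r.$$
By the last condition in (1.2), $\tau/m_1\to0$. A final use of (6.12) gives the bound $\exp\big(\theta^2e^{4dK_0\epsilon}(1+o(1))\big)$. Let $\epsilon\to0$. $\square$

### 6.4. Proof of Proposition 3.1

Choose $\epsilon_0\le1/4$ such that $(1-\epsilon_0)^{d+1}(1+\kappa)\ge1+\kappa/2$. For $a\in I$ and $u\in[0,\epsilon_0]^d$, (1.3) gives
$$(2+\kappa)\ell_r\le s_r\le4K_0\ell_r.$$
By (6.2), the map defined by (3.2) sends this cube into $\prod_r[0,p_r^c]$. By (6.1), the partial derivatives of its $r$th coordinate in $u$ are at most $K\ell_rp_r^c=o(1)$.

The map is therefore eventually a contraction of the cube. Its fixed point is the limit of the iteration from zero. By the implicit function theorem, this fixed point is continuously differentiable in $a$.

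Differentiate (3.3). The terms in $ds_r$ cancel because $M_rh'_{p_r}(s_r)=-m_ru_r/2$. The terms in $du_r$ cancel by the definition of $s_r$. This leaves
$$\Psi'(a)=aV\prod_r(1-u_r)=(1+o(1))\,aV.$$
Finally, (6.2) gives $\Psi(a_0)=o(\mathcal H)$, while $a_0^2V=2\mathcal H$. Hence $\Psi$ has exactly one zero in $I$, and this zero is $(1+o(1))a_0$. $\square$

### 6.5. Proof of Proposition 4.1

Let $p=k/N$ and take $a=a_0$. By symmetry, $u_1=u_2=u$ and $s_1=s_2=s$. Since $u\le p^c$,
$$s=a_0^2k(1-u)=4(\ell+\sigma)+o(1).$$
Formula (3.3) becomes $\Psi(a_0)=2Nh_p(s)-\mathcal Hu^2$.

The density in (3.1) can be written $f(w)=f(0)\,e^{-bw-w^2/(2s)}$, where
$$b=\frac12-\frac1s\log\frac{1-p}p\to\frac14,\qquad f(0)\sim\frac{p^{1/8}e^{-3\sigma/8}}{\sqrt{8\pi\ell}}.$$
For $0<b<1$ we have $\int\log(1+e^w)e^{-bw}\,dw=\pi/(b\sin\pi b)$. Apply this with $b=1/4$ and $b=3/4$. Dominated convergence gives
$$h_p(s)\sim\frac{16\sqrt2\,\pi}3\,p\,f(0),\qquad u=O(f(0)).$$
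The term $\mathcal Hu^2=O(kp^{1/4})$ is negligible, so
$$\Psi(a_0)\sim\frac{16\sqrt\pi}3\,e^{-3\sigma/8}\,\frac{kp^{1/8}}{\sqrt\ell}.$$
By Proposition 3.1, $\Psi(a_0)\sim a_0k^2(a_0-a_*)$. Since $a_0k\sim2\sqrt{k\ell}$, the result follows. $\square$

## References

[1] Barbier, J., Macris, N. and Rush, C. (2020). All-or-nothing statistical and computational phase transitions in sparse spiked matrix estimation. *Advances in Neural Information Processing Systems* **33**.

[2] Butucea, C. and Gayraud, G. (2016). Sharp detection of smooth signals in a high-dimensional sparse matrix with indirect observations. *Ann. Inst. Henri Poincaré Probab. Stat.* **52**, 1564–1591.

[3] Butucea, C. and Ingster, Yu. I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli* **19**, 2652–2688.

[4] Goswami, S. and Mukherjee, R. (2026). Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583.

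[5] Guerra, F. (2001). Sum rules for the free energy in the mean field spin glass model. *Fields Inst. Commun.* **30**, 161–170.

[6] Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51**, 1261–1282.

[7] Guo, D., Wu, Y., Shamai, S. and Verdú, S. (2011). Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inform. Theory* **57**, 2371–2385.

[8] Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Lecture Notes in Statistics **169**. Springer, New York.

[9] Knight, P. and Chhor, J. (2026). Minimax optimal submatrix detection: sharp non-asymptotic rates. arXiv:2605.09569.

[10] Lesieur, T., Krzakala, F. and Zdeborová, L. (2017). Constrained low-rank matrix estimation: phase transitions, approximate message passing and applications. *J. Stat. Mech.*, 073403.

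[11] Miolane, L. (2017). Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473.

[12] Narang, I., Perkins, W. and Wee, T. L. H. (2026). Optimal detection of planted stars via a random energy model. arXiv:2602.15585.

[13] Talagrand, M. (2011). *Mean Field Models for Spin Glasses, Volume I: Basic Examples*. Springer, Berlin.
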